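\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lip}{\textup{Lip}}
\newcommand{\dist}{\textup{dist}}
\newcommand{\eps}{\varepsilon}

\title[A Lipschitz operator without invariant subspaces]{A Lipschitz operator without nontrivial invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a complete pointed metric space $M$, whose Lipschitz-free space is isometric to $\ell^1$, and a Lipschitz self-map $f$ of $M$ whose linearization $\widehat f$ has no nontrivial closed invariant subspace. This solves the invariant subspace problem for Lipschitz operators, posed by Coine, Kaufmann, Petitjean and Tapia-García. We also characterize hypercyclic and recurrent Lipschitz operators in metric terms. It follows that every hypercyclic Lipschitz operator is weakly mixing, that topological transitivity need not pass from $f$ to $\widehat f$, and that Devaney chaos always does.
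\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of linear dynamics has grown around operators whose orbits behave in unexpected ways. Enflo \cite{E} constructed an operator on a Banach space for which every nonzero vector is cyclic, that is, an operator without nontrivial closed invariant subspaces. Read \cite{R1,R2} found such operators on $\ell^1$, and an example on Hilbert space has recently been announced \cite{C}. De la Rosa and Read \cite{DR} constructed an operator $T$ which is hypercyclic (it has a dense orbit) but not weakly mixing ($T\oplus T$ is not hypercyclic). We refer to \cite{BM} for both subjects. In this paper we decide which of these two phenomena can occur for an operator induced by a map on a metric space.

Let $(M,d)$ be a complete metric space with a base point $0$, and let $\Lip_0(M)$ be the space of scalar Lipschitz functions vanishing at $0$, normed by the Lipschitz constant. The \emph{Lipschitz-free space} $\F(M)$ is the closed span in $\Lip_0(M)^*$ of the evaluations $\delta(x)$, $x\in M$. Its dual is $\Lip_0(M)$. Every Lipschitz map from $M$ into a Banach space which vanishes at $0$ factors through $\delta$ by a linear operator on $\F(M)$, whose norm is the Lipschitz constant of the map; see \cite{W}. In particular, each $f$ in the set $\Lip_0(M,M)$ of Lipschitz self-maps fixing $0$ induces a bounded operator $\widehat f$ on $\F(M)$ with
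\[\widehat f(\delta(x))=\delta(f(x)),\qquad x\in M.\]
Operators of this form are called \emph{Lipschitz operators}. If $f$ does not fix $0$, there is still an operator $T_f$ on $\F(M)$ with $T_f(\delta(x)-\delta(y))=\delta(f(x))-\delta(f(y))$, see \cite{CKPT}. It equals $\widehat f$ when $f(0)=0$.

The dynamics of Lipschitz operators has been studied in \cite{MP,ACP,T,CKPT,CEMP,BK}. Tapia-García \cite{T} showed that this class excludes some of the pathologies of general operators: no Lipschitz operator is wild. Coine, Kaufmann, Petitjean and Tapia-García \cite[Questions 1 and 2]{CKPT} then asked whether every operator $\widehat f$, or every operator $T_f$, on an infinite-dimensional free space has a nontrivial closed invariant subspace. They proved this for $\widehat f$ when $M$ contains a compact ball, and when $M$ is disconnected and has a component with nonempty interior. They also observed that a linear counterexample cannot simply be linearized, since $\widehat f$ has a nontrivial invariant subspace whenever $f$ is an odd map on a Banach space. Our main result answers both questions in the negative, over the real and the complex scalars.

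\begin{theorem}\label{main1}
There are a complete pointed metric space $M$ and $f\in\Lip_0(M,M)$ such that $\F(M)$ is isometrically isomorphic to $\ell^1$ and the only closed $\widehat f$-invariant subspaces are $\{0\}$ and $\F(M)$.
\end{theorem}

Equivalently, the composition operator $\varphi\mapsto\varphi\circ f$ on $\Lip_0(M)$ has no nontrivial weak$^*$-closed invariant subspace.

The space $M$ is the closure of one orbit $(x_n)_n$, equipped with a tree metric. We write $n$ in a mixed radix system whose places are coloured, each colour being used infinitely often. Adding $1$ at a place of colour $m$ is a Lipschitz map, with a bound depending only on $m$. When the place tends to infinity, this map sends any given vector $\mu$ very close to a copy of a truncated polynomial algebra. If the resulting polynomial has enough mass in low degrees, a division in that algebra brings us close to $x_0$. Finally, we show that every $\mu\neq0$ has this property for suitable colours.

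Several ideas come from the classical constructions. Treating sparse powers of the operator as independent variables, with norms bounded along infinite families, goes back to Enflo \cite{E}. The descending schedule $k(m)$, the projections $Q_m$ and the use of compactness in the division are adapted from Read \cite{R2}, see also \cite[Chapter 12]{BM}. Those constructions impose approximate linear relations with freely chosen coefficients on the orbit. For instance, Read makes a power of the operator act as a large multiple of the identity on certain vectors. In a free space we can only prescribe the distances between pairs of points, and the limit along a colour is our substitute for such relations.

For the second phenomenon the answer is the opposite. For a Lipschitz map $f:M\to M$ and $n\in\N$, let $\rho_n$ be the largest pseudometric on $M$ such that
\[\rho_n(x,y)\le d(x,y)\quad\text{and}\quad \rho_n(f^n(x),f^n(y))\le d(x,y)\qquad\text{for all }x,y\in M.\]

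\begin{theorem}\label{main2}
Let $M$ be a complete separable pointed metric space and let $f:M\to M$ be Lipschitz. On the real space $\F(M)$, the following are equivalent:
\begin{enumerate}
\item[$i)$] $T_f$ is hypercyclic;
\item[$ii)$] $T_f$ is weakly mixing;
\item[$iii)$] for every nonempty finite set $F\subset M$,
\[\liminf_{n\to\infty}\ \max_{x,y\in F}\big(\rho_n(x,y)+\rho_n(f^n(x),f^n(y))\big)=0.\]
\end{enumerate}
\end{theorem}

Whether $i)$ implies $ii)$ was asked in \cite{ACP} and in \cite[Question 3]{CKPT}, and a metric characterization was asked for in \cite{CEMP}. The implication was known for bounded spaces \cite[Proposition 5.6]{CKPT}, and a characterization was known for certain countable spaces \cite{CEMP}. The same argument describes the recurrent Lipschitz operators, which is the last question of \cite{T}. It also settles the two inheritance problems discussed in \cite{BK}, see Corollary~\ref{cor: inherit}.

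Section~\ref{sec: prelim} contains two preliminary facts. We define $M$ in Section~\ref{sec: space}, show that $x_n\mapsto x_{n+1}$ is Lipschitz in Section~\ref{sec: bounded}, and prove Theorem~\ref{main1} in Section~\ref{sec: cyclic}. Section~\ref{sec: hyp}, which is independent of the construction, is devoted to Theorem~\ref{main2}. We close with some open questions.

\medskip
\noindent\textbf{Notation:} $\N=\{0,1,2,\dots\}$. The canonical basis of $\ell^1=\ell^1(\N)$ is $(e_z)_{z\in\N}$, its linear span is $c_{00}$, and the coordinates of $\mu\in\ell^1$ are $\mu_z$. The scalars are real or complex in Sections~\ref{sec: prelim}--\ref{sec: cyclic}, and real in Section~\ref{sec: hyp}.

\section{Preliminaries on trees and truncated algebras}\label{sec: prelim}

A \emph{weighted tree} on $\N$ consists of a root $*\notin\N$, a parent map $\pi:\N\to\N\cup\{*\}$ under which every integer reaches $*$ in finitely many steps, and lengths $w(z)>0$ for $z\in\N$. We define vectors of $\ell^1$ by
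\[x_*=0,\qquad x_z=x_{\pi(z)}+w(z)e_z\quad(z\in\N).\]
Let $M$ be the closure of $\{0\}\cup\{x_z:z\in\N\}$ in $\ell^1$. The following description of $\F(M)$ is standard, see \cite{G}.

\begin{proposition}\label{prop: tree}
The family $(x_z)_{z\in\N}$ is an algebraic basis of $c_{00}$, and there is an isometric isomorphism $\Phi:\F(M)\to\ell^1$ with $\Phi(\delta(x))=x$ for $x\in M$. If a bounded operator $T$ on $\ell^1$ satisfies $Tx_z=x_{z+1}$ for all $z\in\N$, then $f=T|_M$ belongs to $\Lip_0(M,M)$ and $\Phi\widehat f=T\Phi$.
\end{proposition}

\begin{proof}
The vectors $x_z$ span $c_{00}$ because $e_z=(x_z-x_{\pi(z)})/w(z)$. They are independent: if $z$ has maximal depth in a finite set of integers, then $e_z$ occurs only in $x_z$ among the corresponding vectors. The inclusion $M\to\ell^1$ induces a contraction $\Phi$. The formula $\Psi e_z=(\delta(x_z)-\delta(x_{\pi(z)}))/w(z)$ defines a contraction $\Psi:\ell^1\to\F(M)$ with $\Psi x_z=\delta(x_z)$. By density, $\Psi=\Phi^{-1}$. Finally, $T(M)\subset M$ by continuity, and $\Phi\widehat f=T\Phi$ holds on $\delta(M)$.
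\end{proof}

Next, fix integers $q,D,d\ge1$ and put $N=Dd+q$. Consider commuting indeterminates of three sorts: a single $t$, finitely many $\sigma_i$, and at most countably many $s_b$. Let $V$ be the set of monomials whose degree in $t$ is less than $(N+1)q$, whose degree in each $\sigma_i$ is at most $N$, and whose total degree in the $s_b$ is less than $D$. Divisors of elements of $V$ belong to $V$. Hence $\A=\ell^1(V)$ is a commutative Banach algebra when the monomials outside $V$ are set equal to $0$. Put
\[\xi=t^{Nq}\prod_i\sigma_i^N.\]
For $a\in\A$, let $[a]$ be the sum of the moduli of the coefficients of $a$ at the monomials which contain no $s_b$ and have total degree at most $d$. All these monomials belong to $V$.

\begin{lemma}\label{lem: division}
Let $R\ge1$ and $\alpha,\eta>0$. There is $L\ge1$ such that, for every $a\in\A$ with $\|a\|\le R$ and $[a]\ge\alpha$, there is $p\in\A$ with $\|p\|\le L$ and $\|pa-\xi\|\le\eta$.
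\end{lemma}

\begin{proof}
Let $\A^0$ be the finite-dimensional subalgebra spanned by the monomials with no $s_b$. We first show that $\xi\in a_0^D\A^0$ whenever $a_0\in\A^0$ and $[a_0]>0$.

The monomials of $\A^0$ are the divisors of $\Omega=t^{(N+1)q-1}\prod_i\sigma_i^N$. So every linear functional on $\A^0$ maps $p$ to the coefficient of $\Omega$ in $gp$, for a unique $g\in\A^0$. Suppose that the functional vanishes on $a_0^D\A^0$. Then $ga_0^D=0$ in $\A^0$. Computed in the polynomial ring, this product therefore contains only monomials outside $V$, all of which have degree greater than $N$. The lowest degree of a product of nonzero polynomials is the sum of their lowest degrees, and that of $a_0$ is at most $d$. Thus every monomial of $g$ has degree greater than $N-Dd=q$, and so is divisible by $t^q$ or by some $\sigma_i$. It follows that $g\xi=0$, and the functional vanishes at $\xi$. This proves that $\xi\in a_0^D\A^0$.

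The set of $a_0\in\A^0$ with $\|a_0\|\le R$ and $[a_0]\ge\alpha$ is compact. Hence there is a finite set $P\subset\A^0$ such that each of these $a_0$ satisfies $\|p_0a_0^D-\xi\|<\eta$ for some $p_0\in P$. Given $a$ as in the statement, write $a=a_0+a_1$, where $a_0\in\A^0$ and each monomial of $a_1$ contains some $s_b$. Then $a_1^D=0$. Choose $p_0$ as above and put
\[p=p_0\sum_{i=0}^{D-1}a_0^{D-1-i}(-a_1)^i.\]
Then $pa=p_0a_0^D$ and $\|p\|\le DR^{D-1}\max_{p'\in P}\|p'\|$.
\end{proof}

\section{The metric space}\label{sec: space}

We begin with a numeration system. Its \emph{places} $b\in\N$ are grouped into consecutive blocks. For $m\ge1$, the $m$-th block has $m$ places and starts at $B_m=m(m-1)/2$. The \emph{colour} of a place is given by $c(B_m+i)=m-1-i$ for $0\le i<m$, so the colours are
\[0\mid 1,0\mid 2,1,0\mid 3,2,1,0\mid\cdots\]
Every colour occurs infinitely often, $c(B_m)=m-1$, and $c(b)<m$ for all $b\le B_m$.

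We shall choose a radix $r_m\ge2$ for each block. Put $n_0=1$, and $n_{b+1}=r_mn_b$ for $b$ in the $m$-th block. The number $q_m=n_{B_m}$ depends only on $r_1,\dots,r_{m-1}$. Each $z\in\N$ has a unique expansion $z=\sum_bz_bn_b$ with digits $0\le z_b<n_{b+1}/n_b$. The digit $z_b$ is \emph{maximal} if it equals $n_{b+1}/n_b-1$. We write $|z|=\sum_bz_b$, and note that $|y+z|\le|y|+|z|$. Let
\[\Lambda_m=\{z\in\N:\ z_b=0\text{ whenever }c(b)\ge m\}.\]
Thus $\Lambda_0=\{0\}$. We say that $z$ has \emph{rank} $m$ if $z\in\Lambda_{m+1}\setminus\Lambda_m$.

We shall also choose numbers $1=\eps_0\ge\eps_1\ge\dots>0$, which define the weight
\[\omega(z)=2^{|z|}\prod_{b:\,z_b\ne0}\eps_{c(b)}.\]
For $m\ge1$ and $y\in\Lambda_m$ we have $\eps_{m-1}^{|y|}\le\omega(y)\le2^{|y|}$. Moreover,
\begin{equation}\label{eq: omega}
\begin{aligned}
\omega(z+n_b)&\le2\omega(z)&&\text{if $z_b$ is not maximal},\\
\omega(z+n_b)&=2\eps_{c(b)}\omega(z)&&\text{if }z_b=0.
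\end{aligned}
\end{equation}

The colour $m\ge1$ will be used to approximate $x_0$ with an error of order $2^{-k(m)}$, where $k$ is the following schedule. Put $\kappa_0=0$, $\kappa_1=1$ and $\kappa_{j+1}=\kappa_j+j$ for $j\ge1$. Define
\[k(\kappa_j+i)=\kappa_{j-1-i}\qquad(j\ge1,\ 0\le i<j).\]
So $k(1),k(2),\dots$ is the sequence $0\mid1,0\mid2,1,0\mid4,2,1,0\mid7,4,2,1,0\mid\cdots$. It is unbounded, it takes each of its values infinitely often, and $k(m)<m$. By moving to the right inside the interval $[\kappa_j,\kappa_{j+1})$ which contains $m$, we obtain:
\begin{enumerate}
\item[(K)] If $\kappa$ is a value of $k$ and $k(m)>\kappa$, there is $\tau>m$ such that $k(\tau)=\kappa$ and no value of $k$ belongs to $(m,\tau]$.
\end{enumerate}

We now fix the parameters by recursion. Start with $\eps_0=1$, $l_0=0$ and $C_0=C_1=1$, and put $K_j=7+2^{j+1}C_{j+1}$ as soon as $C_{j+1}$ is defined. At step $m\ge1$, write $k=k(m)$ and proceed in the following order.
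\begin{enumerate}
\item Choose an integer $D_m$ with $2^{D_m-1-k}\ge C_k$, and put
\[d_m=q_m(l_{m-1}+1),\qquad N_m=D_md_m+q_m,\qquad l_m=q_m+(m+1)N_m+D_m.\]
Let $V_m$, $\A_m$, $\xi_m$ and $[\,\cdot\,]$ be the objects of Section~\ref{sec: prelim} associated with $q_m,D_m,d_m$ and the indeterminates
\[t,\qquad\sigma_i\quad(k\le i<m),\qquad s_b\quad(b>B_m,\ c(b)<k).\]
\item Put $H_m=(2^{l_m}+C_k)\eps_{m-1}^{-l_m}$ and $R_m=2^m\eps_{m-1}^{-l_m}$. Let $L_m$ be given by Lemma~\ref{lem: division} for $\A_m$, with $R=R_m$, $\alpha=2^{-m}$ and $\eta=2^{-m-l_m}/H_m$.
\item Choose $\eps_m\in(0,\eps_{m-1}]$ such that
\begin{equation}\label{eq: eps}
2^{m+4}L_mR_mK_{m-1}^{l_m}\,\eps_m\le2^{-m},
\end{equation}
and put $C_{m+1}=C_m+H_m/\eps_m$.
\item Choose an integer $r_m$ such that
\begin{equation}\label{eq: radix}
r_m\ge2l_m+2\qquad\text{and}\qquad2^{r_m}\ge2^{m+2}K_mC_{m+1}/\eps_m.
\end{equation}
\end{enumerate}
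The sequences $(l_m)$, $(C_m)$ and $(K_m)$ are nondecreasing. In particular, the radix at every place $b\ge B_m$ is at least $2l_m+2$.

Let $m\ge1$ and $k=k(m)$. To $y\in\Lambda_m$ we associate the monomial
\[\theta_m(y)=t^{\sum_{b\le B_m}y_bn_b}\prod_{\substack{b>B_m\\ k\le c(b)<m}}\sigma_{c(b)}^{y_b}\prod_{\substack{b>B_m\\ c(b)<k}}s_b^{y_b}.\]
It records the digits of $y$ at the places $b\le B_m$ and at the places of colour less than $k$. Of the remaining digits it records only the sum in each colour. If $\theta_m(y)\in V_m$, then $|y|\le l_m$. If $c(b)<m$ and $y_b$ is not maximal, then $\theta_m(y+n_b)=\theta_m(y)\theta_m(n_b)$.

For $\gamma\in V_m$, let $\overline\gamma$ be the least $y\in\Lambda_m$ such that $\theta_m(y)=\gamma$ and $y_b\le1$ at all places $b>B_m$ of colour at least $k$. It exists because the radices are large and every colour occurs infinitely often. Since all $\eps_i\le1$, the integer $\overline\gamma$ minimizes $\omega$ on $\theta_m^{-1}(\gamma)$.

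Suppose that $\gamma=\xi_m\beta\in V_m$ for a monomial $\beta$. Then $\beta$ contains no $\sigma_i$, and its degree in $t$ is less than $q_m$. So $\overline\beta$ is the only element of $\theta_m^{-1}(\beta)$. Also $\overline\gamma=\overline{\xi_m}+\overline\beta$, and the two summands occupy disjoint sets of places. Hence $\omega(\overline\gamma)=\omega(\overline{\xi_m})\omega(\overline\beta)$.

An integer $z$ of rank $m\ge1$ is \emph{labelled} if $z=n_b+y$ with $c(b)=m$, $y\in\Lambda_m$ and $\theta_m(y)\in V_m$. Its \emph{label} is then $\gamma=\theta_m(y)$. The integer
\[v_\gamma=q_{m+1}+\overline\gamma\]
has rank $m$ and label $\gamma$, and $\omega(v_\gamma)\le\omega(z)$. We call it the \emph{hub} of $z$. All other integers, including those of $\Lambda_1$, are \emph{unlabelled}. The rank to which $\overline\gamma$ and $v_\gamma$ refer will always be clear.

\begin{definition}\label{def: tree}
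We define a weighted tree on $\N$ by distinguishing four kinds of integers $z$. Here $m$ is the rank of $z$ and $k=k(m)$.
\begin{enumerate}
\item[(a)] If $z$ is unlabelled, then $\pi(z)=*$ and $w(z)=\omega(z)$.
\item[(b)] If $z$ has label $\gamma$ and $z\ne v_\gamma$, then $\pi(z)=v_\gamma$ and $w(z)=\omega(z)$.
\item[(c)] If $z=v_\gamma$ and $\xi_m$ does not divide $\gamma$, then $\pi(z)=*$ and $w(z)=H_m\omega(\overline\gamma)$.
\item[(d)] If $z=v_\gamma$ and $\gamma=\xi_m\beta$, then $w(z)=2^{|\overline\beta|-k}\omega(\overline\beta)$. The parent is $\pi(z)=\overline\beta$ if $\overline\beta\in\Lambda_k$, and $\pi(z)=*$ otherwise.
\end{enumerate}
\end{definition}

After at most two steps we reach the root, the integer $0$, or an integer of smaller rank, so this is indeed a tree. From now on, $(x_z)$ and $M$ are associated with it as in Section~\ref{sec: prelim}.

For $m\ge1$ and a monomial $\gamma$, put $J_m\gamma=x_{v_\gamma}$ if $\gamma\in V_m$, and $J_m\gamma=0$ otherwise. The case $\beta=1$ of (d) gives
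\begin{equation}\label{eq: target}
\|J_m\xi_m-x_0\|=2^{-k(m)}.
\end{equation}
We also use the auxiliary norm $|\sum_y\alpha_yx_y|_\omega=\sum_y|\alpha_y|\omega(y)$ on $c_{00}$.

\begin{lemma}\label{lem: basic}
We have $w(z)\ge\omega(z)$ for all $z\in\N$. Moreover:
\begin{enumerate}
\item[$i)$] If $c(b)=m\ge1$ and $y\in\Lambda_m$, then $\|x_{n_b+y}-J_m\theta_m(y)\|\le\omega(n_b+y)=2\eps_m\omega(y)$.
\item[$ii)$] If $m\ge1$ and $y\in\Lambda_m$, then $\|J_m\theta_m(y)\|\le H_m\omega(y)$.
\item[$iii)$] If $m\ge0$ and $z\in\Lambda_m$, then $\|x_z\|\le C_m\omega(z)$ and $|e_z|_\omega\le2^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq: eps}, $2^{l_m+1}\eps_m\le2^{-m}$. For a hub of rank $m$ we have $\omega(v_\gamma)=2\eps_m\omega(\overline\gamma)$. This is at most $H_m\omega(\overline\gamma)$ in case (c), and at most $2^{-m}\omega(\overline\beta)$ in case (d). So $w\ge\omega$. Statement $i)$ follows from (a) and (b).

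Statement $iii)$ is clear for $m\le1$. Assume it up to some $m\ge1$, and let $k=k(m)$. For a hub of rank $m$ and kind (c) we have $\|x_{v_\gamma}\|=H_m\omega(\overline\gamma)$. For one of kind (d),
\[\|x_{v_\gamma}\|\le(2^{l_m}+C_k)\omega(\overline\beta)\le H_m\omega(\overline{\xi_m})\omega(\overline\beta)=H_m\omega(\overline\gamma).\]
Since $\overline\gamma$ minimizes $\omega$ on its fibre, $ii)$ holds for $m$. Together with $i)$, this gives $\|x_z\|\le(1+H_m/\eps_m)\omega(z)\le C_{m+1}\omega(z)$ for all $z$ of rank $m$. Finally, if such a $z$ has $\pi(z)\ne*$, then $\omega(\pi(z))\le2^kw(z)$. Hence $|e_z|_\omega\le1+2^k\le2^{m+1}$.
\end{proof}

By $ii)$, $J_m$ extends to a linear operator $\A_m\to\ell^1$ of norm at most $2^{l_m}H_m$. Let $X_m=\ell^1(\Lambda_m)\subset\ell^1$. Since $\pi(\Lambda_m)\subset\Lambda_m\cup\{*\}$, the families $(e_z)_{z\in\Lambda_m}$ and $(x_z)_{z\in\Lambda_m}$ have the same linear span. By $iii)$, every $\nu\in X_m$ has a unique expansion $\nu=\sum_{y\in\Lambda_m}\alpha_yx_y$ with $|\nu|_\omega=\sum_y|\alpha_y|\omega(y)<\infty$, and
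\begin{equation}\label{eq: equiv}
C_m^{-1}\|\nu\|\le|\nu|_\omega\le2^m\|\nu\|\qquad(\nu\in X_m).
\end{equation}

\section{The successor map is Lipschitz}\label{sec: bounded}

Let $T$ be the linear map on $c_{00}$ given by $Tx_z=x_{z+1}$. The purpose of this section is the following estimate.

\begin{proposition}\label{prop: bounded}
For every place $b$ we have $\|T^{n_b}\|\le K_{c(b)}$. In particular, $T=T^{n_0}$ extends to a bounded operator on $\ell^1$.
\end{proposition}

We treat separately the additions with and without a carry. Define linear maps $S_b$ and $P_b$ on $c_{00}$ as follows. If $z_b$ is not maximal, then $S_bx_z=x_{z+n_b}$ and $P_bx_z=0$. If $z_b$ is maximal, then $S_bx_z=0$ and $P_bx_z=x_{z-z_bn_b}$. Thus
\begin{equation}\label{eq: carry}
T^{n_b}=S_b+T^{n_{b+1}}P_b.
\end{equation}
For $j\ge0$, define
\[Q_je_z=\begin{cases}
e_z&\text{if }z\in\Lambda_j,\\
-x_{\pi(z)}/w(z)&\text{if $z$ has kind (d) and rank $m$, with }k(m)\le j\le m,\\
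0&\text{otherwise.}
\end{cases}\]
In all cases $Q_je_z\in X_j$ and $|Q_je_z|_\omega\le2^j$. So $Q_j$ extends to a bounded projection of $\ell^1$ onto $X_j$, with
\begin{equation}\label{eq: Q}
|Q_j\mu|_\omega\le2^j\|\mu\|\qquad(\mu\in\ell^1).
\end{equation}

\begin{lemma}\label{lem: key}
Let $j,z\in\N$. Then $\|S_b(e_z-Q_je_z)\|\le6$ for every place $b$ of colour $j$, and $\|S_b(e_z-Q_je_z)\|\le6\eps_j$ for all sufficiently large places $b$ of colour $j$.
\end{lemma}

\begin{proof}
We prove the bound $3\lambda$, using the inequality $\omega(u+n_b)\le\lambda\omega(u)$ for finitely many integers $u$ which depend only on $z$. By \eqref{eq: omega}, we can take $\lambda=2$ in general and $\lambda=2\eps_j$ for large $b$. There is nothing to prove if $z\in\Lambda_j$, so let $z$ have rank $m\ge j$.

Suppose first that $m=j$. Then $w(z)(e_z-Q_je_z)$ equals $x_z-x_{\pi(z)}$ if $z$ has kind (b), and $x_z$ otherwise. If $u$ has rank $j$, then either $S_bx_u=0$ or $u+n_b$ is unlabelled, so $\|S_bx_u\|\le\lambda\omega(u)$. This gives the bound $2\lambda$.

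From now on $m>j$, and we put $k=k(m)$. If $z$ is unlabelled, then either $S_bx_z=0$ or $z+n_b$ is also unlabelled, because $V_m$ is closed under taking divisors. This gives the bound $\lambda$.

So let $z$ have label $\gamma$. If $b<B_m$, then $z$, $v_\gamma$, $\overline\gamma$ and, in case (d), $\overline\beta$ have the same digit at $b$. If $b\ge B_m$, their digits at $b$ are at most $l_m$, hence not maximal. Therefore, if $z_b$ is maximal, then $S_bx_z=S_bx_{\pi(z)}=0$ and we are done. Otherwise, $n_b$ can be added to each of these integers without a carry. Put $g=\theta_m(n_b)$. Lemma~\ref{lem: basic} $i)$ gives
\begin{equation}\label{eq: step}
\|S_bx_z-J_m(g\gamma)\|\le\lambda\omega(z)\le\lambda w(z).
\end{equation}

\emph{Kind} (b). The vector $S_bx_{v_\gamma}$ is also within $\lambda\omega(v_\gamma)\le\lambda w(z)$ of $J_m(g\gamma)$. Since $Q_je_z=0$, we get the bound $2\lambda$.

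\emph{Kind} (c). By Lemma~\ref{lem: basic} $ii)$, $\|J_m(g\gamma)\|\le H_m\omega(\overline\gamma+n_b)\le\lambda w(z)$. Again $Q_je_z=0$, and we get the bound $2\lambda$.

\emph{Kind} (d). Write $\gamma=\xi_m\beta$ and $u=\overline\beta+n_b$. Put $x'=x_u$ if $u\in\Lambda_k$, and $x'=0$ otherwise. Then
\[w(z)S_b(e_z-Q_je_z)=S_bx_z-x'.\]
Indeed, if $j<k$, then $Q_je_z=0$ and $S_bx_{\pi(z)}=x'$. If $j\ge k$, then $e_z-Q_je_z=x_z/w(z)$ and $x'=0$. By \eqref{eq: step}, it remains to check that $\|J_m(g\gamma)-x'\|\le2\lambda w(z)$.

If $g\gamma\in V_m$, then $v_{g\gamma}$ has kind (d) and $\overline{g\beta}=u$. So
\[\|J_m(g\gamma)-x'\|=w(v_{g\gamma})=2^{|u|-k}\omega(u)\le2\lambda w(z).\]
If $g\gamma\notin V_m$, then $J_m(g\gamma)=0$, and we may assume that $u\in\Lambda_k$. Thus $j<k\le m-1$, and $b\ne B_m$. The case $b<B_m$ is also impossible: in the absence of a carry, the degree of $g\beta$ in $t$ would be less than $q_m$, and $g\gamma$ would belong to $V_m$. Hence $g=s_b$, and the total degree of $\beta$ in the indeterminates of this sort is $D_m-1$. So $|\overline\beta|\ge D_m-1$, and
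\[\|x'\|\le C_k\lambda\omega(\overline\beta)\le\lambda2^{D_m-1-k}\omega(\overline\beta)\le\lambda w(z).\qedhere\]
\end{proof}

\begin{lemma}\label{lem: carry}
If $b$ belongs to the $i$-th block, then $\|P_b\|\le1/K_i$.
\end{lemma}

\begin{proof}
When $u_b$ is maximal, write $u'=u-u_bn_b$. Then $\omega(u')=\eta\omega(u)$, where $\eta=2^{1-r_i}/\eps_{c(b)}\le2^{1-r_i}/\eps_i$. By \eqref{eq: radix}, it suffices to show that $\|P_be_z\|\le2^{i+1}C_{i+1}\eta$ for every $z$. For $z\in\Lambda_{i+1}$ this follows from \eqref{eq: equiv}.

Let $z$ have rank $m>i$, and put $k=k(m)$. Then $b<B_m$, so $\pi(z)$ is either $*$ or has the same digit at $b$ as $z$. In particular, $P_be_z=0$ unless $z_b$ is maximal. Assume that it is. Erasing this digit changes only the exponent of $t$ in a monomial $\theta_m(y)$, and it does not change the integer quotient of that exponent by $q_m$. Hence $z'$ has the same rank and kind as $z$, and $w(z')\le\eta w(z)$.

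If $P_bx_{\pi(z)}=x_{\pi(z')}$, it follows that $\|P_be_z\|\le\eta$. By Definition~\ref{def: tree}, this equality fails only when $z$ has kind (d), $\overline\beta\notin\Lambda_k$ and $(\overline\beta)'\in\Lambda_k$. In that case $k\le c(b)<i$, and
\[\|P_be_z\|=\frac{\|x_{z'}\|}{w(z)}\le\frac{w(z')+C_k\eta\omega(\overline\beta)}{w(z)}\le(1+2^kC_k)\eta\le2^{i+1}C_{i+1}\eta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: bounded}]
Let $c(b)=j$ and $\nu\in c_{00}$. The vector $S_bQ_j\nu$ belongs to $X_{j+1}$, and by \eqref{eq: omega}, \eqref{eq: equiv} and \eqref{eq: Q} its norm is at most $2^{j+1}C_{j+1}\|\nu\|$. With Lemma~\ref{lem: key} we obtain $\|S_b\|\le K_j-1$.

Fix a place $h$ and let $E=\textup{span}\{x_z:z<n_h\}$. Every $P_b$ maps $E$ into itself, and $P_b$ vanishes on $E$ for $b\ge h$. By \eqref{eq: carry}, the inequality $\|T^{n_b}\nu\|\le K_{c(b)}\|\nu\|$ holds for $\nu\in E$ and $b\ge h$. Suppose that it holds at $b+1$, where $b$ belongs to the $i$-th block. Since $c(b+1)\le i$, Lemma~\ref{lem: carry} gives
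\[\|T^{n_b}\nu\|\le(K_{c(b)}-1)\|\nu\|+K_i\|P_b\nu\|\le K_{c(b)}\|\nu\|\qquad(\nu\in E).\]
By downward induction it holds at every place. Since $h$ is arbitrary, it holds on $c_{00}$.
\end{proof}

\section{Cyclic vectors}\label{sec: cyclic}

Throughout this section, $\mu\in\ell^1$ has norm $1$ and $Y$ is the closed span of its orbit under $T$. We want to prove that $x_0\in Y$.

For $m\ge1$, define $\Theta_m:X_m\to\A_m$ by $\Theta_mx_y=\theta_m(y)$, recalling that monomials outside $V_m$ are $0$ in $\A_m$. If $\theta_m(y)\in V_m$, then $\omega(y)\ge\eps_{m-1}^{l_m}$. So $\Theta_m$ is bounded, and \eqref{eq: Q} gives $\|\Theta_mQ_m\|\le R_m$.

\begin{proposition}\label{prop: test}
If $m\ge1$ and $[\Theta_mQ_m\mu]\ge2^{-m}$, then $\dist(x_0,Y)\le3\cdot2^{-k(m)}$.
\end{proposition}

\begin{proof}
Put $a=\Theta_mQ_m\mu$, and let $b$ tend to infinity through the places of colour $m$. For fixed $z$ and large $b$ we have $T^{n_b}e_z=S_be_z$. Lemma~\ref{lem: key} and Lemma~\ref{lem: basic} $i)$ then give
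\[\|T^{n_b}e_z-J_m\Theta_mQ_me_z\|\le6\eps_m+2\eps_m|Q_me_z|_\omega\le2^{m+3}\eps_m.\]
By Proposition~\ref{prop: bounded}, the left-hand side is bounded uniformly over all $z$ and all $b$ of colour $m$. Since $\sum_z|\mu_z|=1$, dominated convergence yields $\limsup_b\|T^{n_b}\mu-J_ma\|\le2^{m+3}\eps_m$. Thus
\begin{equation}\label{eq: near}
\dist(J_ma,Y)\le2^{m+3}\eps_m.
\end{equation}

By the choice of $L_m$, there is $p=\sum_{g\in V_m}p_gg\in\A_m$ with $\|p\|\le L_m$ and $\|pa-\xi_m\|\le2^{-m-l_m}/H_m$. Hence
\begin{equation}\label{eq: divide}
\|J_m(pa)-J_m\xi_m\|\le2^{-m}.
\end{equation}
Consider the operator $U=\sum_{g\in V_m}p_gT^{\overline g}$. Each $T^{\overline g}$ is a product of at most $l_m$ operators $T^{n_b}$ with $c(b)<m$. So the series converges in norm, $\|U\|\le L_mK_{m-1}^{l_m}$, and $U(Y)\subset Y$.

Let $g,\gamma\in V_m$. The parts of $\overline g$ and $\overline\gamma$ at the places $b\le B_m$ add up to less than $2(N_m+1)q_m\le r_mq_m$. At every later place their digits add up to at most $2l_m$. So in the sum $\overline g+\overline\gamma$ no carry reaches a place beyond $B_m$. Consequently,
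\[\overline g+\overline\gamma\in\Lambda_m,\qquad\theta_m(\overline g+\overline\gamma)=g\gamma,\qquad\omega(\overline g+\overline\gamma)\le4^{l_m}.\]
As $T^{\overline g}J_m\gamma=x_{q_{m+1}+\overline g+\overline\gamma}$, Lemma~\ref{lem: basic} $i)$ shows that $\|T^{\overline g}J_m\gamma-J_m(g\gamma)\|\le2\cdot4^{l_m}\eps_m$. Summing over $g$ and $\gamma$, we get
\[\|UJ_ma-J_m(pa)\|\le2\cdot4^{l_m}L_mR_m\eps_m.\]
Together with \eqref{eq: near}, \eqref{eq: eps} and $K_{m-1}\ge4$, this gives
\[\dist(J_m(pa),Y)\le2^{m+3}L_mK_{m-1}^{l_m}\eps_m+2\cdot4^{l_m}L_mR_m\eps_m\le2^{-m}.\]
The conclusion follows from \eqref{eq: divide} and \eqref{eq: target}.
\end{proof}

It remains to find colours satisfying the hypothesis. The difficulty is that $Q_m\mu$ receives contributions from coordinates of $\mu$ of arbitrarily high rank, which may cancel the others. Property (K) is used to deal with this.

\begin{proposition}\label{prop: visible}
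For every value $\kappa$ of $k$, there is $\tau\ge1$ with $k(\tau)=\kappa$ and $[\Theta_\tau Q_\tau\mu]\ge2^{-\tau}$.
\end{proposition}

\begin{proof}
Suppose first that $\mu\in X_h$ for some $h$. Choose $u$ such that $x_u$ has a coefficient $\alpha\ne0$ in the expansion of $\mu$. For large $\tau$ we have $Q_\tau\mu=\mu$ and $u<q_\tau\le d_\tau$. Then $\theta_\tau^{-1}(t^u)=\{u\}$, so $[\Theta_\tau Q_\tau\mu]\ge|\alpha|$. Any large $\tau$ with $k(\tau)=\kappa$ works.

Otherwise, there is $h\ge\kappa$ such that $\mu_z\ne0$ for some $z$ of rank $h$. The vector $\sum_{z\in\Lambda_{h+1}}\mu_ze_z$ belongs to $X_{h+1}\setminus X_h$. So in its expansion some $x_u$, with $u$ of rank $h$, has a coefficient $\alpha\ne0$. Put $E_h=\{u\}$. For $m>h$, let $E_m$ be the set of labelled integers of rank $m$ whose hub has its parent in $\bigcup_{h\le i<m}E_i$. If a hub of rank $m$ has its parent in $E_i$, then it has kind (d) and $i<k(m)$.

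From now on we consider only integers $\tau>h$ with $k(\tau)=\kappa$ and $q_\tau>u$.

\medskip
\noindent\emph{Claim.} For $h\le m<\tau$, the set $E_m$ is a union of fibres of $\theta_\tau$, over monomials which contain no $s_b$ and have degree at most $d_\tau$.
\medskip

Write $z\sim\widetilde z$ if $z$ and $\widetilde z$ have the same digits at the places $b\le B_\tau$ and, in each colour, the same sum of digits over the places $b>B_\tau$. Integers in the same fibre of $\theta_\tau$ are equivalent. We check by induction that $E_m$ is a union of equivalence classes. This is clear for $m=h$. For $m>h$, let $z^-$ be obtained from $z$ by erasing the digits of colour at least $k(m)$. Then $z\in E_m$ if and only if
\begin{itemize}
\item $z$ has rank $m$, is labelled, and its label is divisible by $\xi_m$;
\item $z_b=0$ whenever $b<B_m$ and $c(b)\ge k(m)$;
\item $z^-\in\bigcup_{h\le i<m}E_i$.
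\end{itemize}
Since $B_m\le B_\tau$, the first two conditions depend only on the class of $z$. So does the third, by the induction hypothesis and because $z\sim\widetilde z$ implies $z^-\sim\widetilde z^{\,-}$.

If $m>h$ and $E_m\ne\emptyset$, then $k(m)>h\ge\kappa$. The same induction therefore shows that each $z\in E_m$ has the same digits as $u$ in the colours less than $\kappa$. Hence $\theta_\tau(z)$ contains no $s_b$. Its degree is $u<q_\tau$ if $m=h$, and at most $q_\tau|z|\le q_\tau(l_m+1)\le d_\tau$ if $m>h$. The claim is proved.

For $h\le i<\tau$, let $\chi_i$ be the functional on $X_\tau$ which adds up the coefficients of the vectors $x_y$, $y\in E_i$. It is continuous because $\omega$ is bounded away from $0$ on $E_i$. Put $G_{i,\tau}=\chi_i(Q_\tau\mu)$. The sets $E_i$ are disjoint, so the claim gives
\begin{equation}\label{eq: signal}
[\Theta_\tau Q_\tau\mu]\ge\sum_{i=h}^{\tau-1}|G_{i,\tau}|.
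\end{equation}

For $h\le i<m$, let $F_{i,m}$ be the sum of $\mu_v/w(v)$ over the hubs $v$ of rank $m$ with $\pi(v)\in E_i$. It converges absolutely, since $w$ is bounded away from $0$ on the hubs of rank $m$, and it vanishes unless $i<k(m)$. Put $F_h=\alpha$, and $F_m=\sum_{h\le i<m}F_{i,m}$ for $m>h$.

We group the terms of the absolutely convergent series $G_{i,\tau}=\sum_z\mu_z\chi_i(Q_\tau e_z)$ by rank. The integers of $\Lambda_i$ contribute nothing. Those of rank $i$ contribute $F_i$. For $i=h$ this is the definition of $\alpha$. For $i>h$ it holds because an integer of kind (b) belongs to $E_i$ exactly when its parent does, so that only the hubs in $E_i$ contribute. Finally, by the definition of $Q_\tau$, the integers of rank $m>i$ contribute $-F_{i,m}$ if $k(m)\le\tau$, and nothing otherwise. Therefore
\begin{equation}\label{eq: flow}
G_{i,\tau}=F_i-\sum_{m:\ i<k(m)\le\tau}F_{i,m}.
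\end{equation}

\emph{Case 1: $|F_m|\ge2^{-m}$ for infinitely many $m$.} Take such an $m>h$ with $q_m>u$. Since $F_m\ne0$, we have $k(m)>\kappa$. Let $\tau>m$ be given by (K). For $i=m$ the sum in \eqref{eq: flow} is empty, so $|G_{m,\tau}|=|F_m|\ge2^{-\tau}$. We conclude by \eqref{eq: signal}.

\emph{Case 2: $|F_m|<2^{-m}$ for all large $m$.} Summing \eqref{eq: flow} over $i$, we get
\[\sum_{i=h}^{\tau-1}G_{i,\tau}=\alpha+\sum_{h<m<\tau}F_m-\sum_{\substack{m>h\\ k(m)\le\tau}}F_m=\alpha-\sum_{\substack{m\ge\tau\\ k(m)\le\tau}}F_m.\]
This tends to $\alpha\ne0$ as $\tau\to\infty$. By \eqref{eq: signal}, any large $\tau$ with $k(\tau)=\kappa$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Propositions~\ref{prop: test} and~\ref{prop: visible}, $\dist(x_0,Y)\le3\cdot2^{-\kappa}$ for every value $\kappa$ of $k$. These values are unbounded, so $x_0\in Y$. Then $Y$ contains all the vectors $x_n=T^nx_0$, and $Y=\ell^1$. Thus every nonzero vector is cyclic for $T$. By Propositions~\ref{prop: tree} and~\ref{prop: bounded}, $f=T|_M$ belongs to $\Lip_0(M,M)$ and $\widehat f$ is isometrically conjugate to $T$.
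\end{proof}

\section{Hypercyclic and recurrent Lipschitz operators}\label{sec: hyp}

In this section $M$ is any complete pointed metric space with at least two points, $f:M\to M$ is Lipschitz, and the scalars are real. A Lipschitz function $\varphi$ acts on $\F(M)$ through $\varphi-\varphi(0)$, so that $\langle\varphi,T_f\mu\rangle=\langle\varphi\circ f,\mu\rangle$.

Let $\mathcal L_n$ be the set of $\varphi:M\to\R$ such that both $\varphi$ and $\varphi\circ f^n$ are $1$-Lipschitz. Then
\[\rho_n(x,y)=\sup_{\varphi\in\mathcal L_n}|\varphi(x)-\varphi(y)|.\]
Indeed, the right-hand side satisfies the two inequalities defining $\rho_n$, and if a pseudometric $\rho$ satisfies them, then $\rho(\cdot,y)\in\mathcal L_n$. For $u,v\in\F(M)$, put
\[\Delta_n(u,v)=\inf_{\mu\in\F(M)}\big(\|\mu-u\|+\|T_f^n\mu-v\|\big).\]

\begin{lemma}\label{lem: levels}
Let $u=\sum_{i=0}^pa_i\delta(y_i)$ and $v=\sum_{i=0}^pb_i\delta(y_i)$, where $\sum_ia_i=\sum_ib_i=0$. Then
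\begin{equation}\label{eq: dual}
\Delta_n(u,v)=\sup_{\varphi\in\mathcal L_n}\langle\varphi,T_f^nu-v\rangle.
\end{equation}
Moreover, for every $\varphi\in\mathcal L_n$,
\begin{equation}\label{eq: levels}
\int_\R\Big|\sum_{i\in I_s}a_i-\sum_{i\in J_s}b_i\Big|\,ds\le\Delta_n(u,v),
\end{equation}
where $I_s=\{i:\varphi(f^n(y_i))>s\}$ and $J_s=\{i:\varphi(y_i)>s\}$.
\end{lemma}

\begin{proof}
The number $\Delta_n(u,v)$ is the distance from $(u,v)$ to the graph of $T_f^n$ in $\F(M)\oplus_1\F(M)$. The unit ball of the annihilator of this graph consists of the pairs $(\varphi\circ f^n,-\varphi)$ with $\varphi\in\mathcal L_n$. So \eqref{eq: dual} follows from the Hahn--Banach theorem. If $\varphi\in\mathcal L_n$ and $h:\R\to\R$ is $1$-Lipschitz, then $h\circ\varphi\in\mathcal L_n$ and
\[\langle h\circ\varphi,T_f^nu-v\rangle=\int_\R h'(s)\Big(\sum_{i\in I_s}a_i-\sum_{i\in J_s}b_i\Big)\,ds.\]
Taking for $h'$ the sign of the last factor gives \eqref{eq: levels}.
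\end{proof}

Since $\delta(0)=0$, any two finitely supported vectors can be written as in the lemma. We apply it with rationally independent coefficients, a device used for recurrent vectors in \cite[Section 3]{T}.

\begin{proof}[Proof of Theorem~\ref{main2}]
$i)\Rightarrow iii)$. Let $F=\{y_0,\dots,y_p\}$, with $p\ge1$. Choose $\Q$-linearly independent numbers $a_1,\dots,a_p,b_1,\dots,b_p$, put $a_0=-\sum_{i\ge1}a_i$ and $b_0=-\sum_{i\ge1}b_i$, and define $u,v$ as in the lemma. The equality $\sum_{i\in I}a_i=\sum_{i\in J}b_i$ holds only if each of $I$ and $J$ is empty or equal to $\{0,\dots,p\}$. Hence there is $c>0$, independent of $n$ and $\varphi$, such that the integrand in \eqref{eq: levels} is at least $c$ whenever $s$ lies strictly between two of the values $\varphi(y_i)$, or strictly between two of the values $\varphi(f^n(y_i))$. Taking the supremum over $\varphi\in\mathcal L_n$, we get
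\[c\,\rho_n(x,y)\le\Delta_n(u,v)\quad\text{and}\quad c\,\rho_n(f^n(x),f^n(y))\le\Delta_n(u,v)\qquad(x,y\in F).\]
Since $T_f$ is hypercyclic, $\liminf_n\Delta_n(u,v)=0$.

$iii)\Rightarrow ii)$. Let $u_1,v_1,u_2,v_2$ be finitely supported, and let $F$ consist of $0$ and their supports. By \eqref{eq: dual}, there is a constant $C$ such that, for every $n$,
\[\Delta_n(u_1,v_1)+\Delta_n(u_2,v_2)\le C\max_{x,y\in F}\big(\rho_n(x,y)+\rho_n(f^n(x),f^n(y))\big).\]
By density, $T_f\oplus T_f$ is topologically transitive. It is therefore hypercyclic, by Birkhoff's theorem. The implication $ii)\Rightarrow i)$ is clear.
\end{proof}

Recall that an operator is \emph{recurrent} if the vectors which are limits of a subsequence of their own orbit form a dense set.

\begin{proposition}
Let $f\in\Lip_0(M,M)$. Then $\widehat f$ is recurrent if and only if, for every nonempty finite set $F\subset M$,
\[\liminf_{n\to\infty}\ \max_{x\in F}\rho_n(x,f^n(x))=0.\]
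\end{proposition}

\begin{proof}
By Baire's theorem, $\widehat f$ is recurrent if and only if $\liminf_n\Delta_n(u,u)=0$ for all finitely supported $u$. So the condition is sufficient, by \eqref{eq: dual}. Conversely, write $F\cup\{0\}=\{y_0,\dots,y_p\}$ with $y_0=0$, take $u$ as in the previous proof, and apply \eqref{eq: levels} with $v=u$. The index $0$ belongs to both or to neither of $I_s$ and $J_s$. So the integrand is at least a constant $c>0$ whenever $I_s\ne J_s$. This happens for $s$ strictly between $\varphi(y_i)$ and $\varphi(f^n(y_i))$, and thus $c\,\rho_n(y_i,f^n(y_i))\le\Delta_n(u,u)$.
\end{proof}

Murillo-Arcila and Peris \cite{MP} proved that weak mixing passes from $f$ to $\widehat f$. The corresponding questions for topological transitivity and for Devaney chaos (transitivity together with a dense set of periodic points) had positive answers for special spaces such as compact intervals \cite{ACP}, and were open in general \cite{BK}.

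\begin{corollary}\label{cor: inherit}
\begin{enumerate}
\item[$i)$] There is a topologically transitive $f\in\Lip_0(\ell^1,\ell^1)$ such that $\widehat f$ is not hypercyclic.
\item[$ii)$] If $M$ is separable and $f\in\Lip_0(M,M)$ is Devaney chaotic, then so is $\widehat f$.
\end{enumerate}
\end{corollary}

\begin{proof}
$i)$ By \cite{BM1}, there is a hypercyclic linear operator $f$ on $\ell^1$ which is not weakly mixing. The identity of $\ell^1$ induces a surjective operator $\Phi:\F(\ell^1)\to\ell^1$ with $\Phi\widehat f=f\Phi$. If $\widehat f$ were hypercyclic, it would be weakly mixing by Theorem~\ref{main2}, and so would be its factor $f$.

$ii)$ Linear combinations of the vectors $\delta(y)$, with $y$ periodic, are periodic and dense. It remains to verify condition $iii)$ of Theorem~\ref{main2}. Put $\psi_n(y)=\rho_n(y,0)+\rho_n(f^n(y),0)$ and $L=\max(1,\Lip(f))$. Each $\psi_n$ is $2$-Lipschitz. Also $\psi_n\circ f\le L\psi_n$, because $(\varphi\circ f)/L\in\mathcal L_n$ for $\varphi\in\mathcal L_n$. By Birkhoff's theorem some $x\in M$ has a dense orbit, and by these two facts it suffices to prove that $\liminf_n\psi_n(x)=0$.

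Let $U$ and $W$ be the open balls of radius $\eps$ around $x$ and $0$. Some periodic point $y\in U$, of period $q$, has $f^m(y)\in W$ for some $m$. Likewise, the neighbourhood $W'=\bigcap_{j=0}^qf^{-j}(W)$ of $0$ contains a periodic point whose orbit meets $U$, and it does so at arbitrarily large times. Replacing this point by one of its first $q$ iterates, we find $z\in W$ and arbitrarily large $n\in m+q\N$ with $f^n(z)\in U$. For these $n$ we also have $f^n(y)\in W$, and
\[\psi_n(x)\le d(x,f^n(z))+d(z,0)+d(x,y)+d(f^n(y),0)<4\eps.\qedhere\]
\end{proof}

\section{Further comments}

By \cite{CKPT}, a space $M$ as in Theorem~\ref{main1} cannot contain a compact ball. Our space is moreover unbounded, and the growth of $\omega$ is what controls the carries in Lemma~\ref{lem: carry}.

\begin{question}
Can the space $M$ in Theorem~\ref{main1} be bounded? Can it be connected?
\end{question}

The compactness argument of \cite{CKPT} relies on a fixed point when $M$ itself is compact, and our construction says nothing about that case.

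\begin{question}
Let $M$ be an infinite compact metric space and let $f:M\to M$ be a Lipschitz map without fixed points. Must $T_f$ have a nontrivial closed invariant subspace?
\end{question}

\end{document}
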